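\documentclass[11pt,reqno]{article}
\usepackage[a4paper,hmargin=2.4cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Power substitution in Carleman classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $g$ is smooth and that $g(x^k)$ lies in a quasianalytic Carleman
class. Buhovsky, Kiro and Sodin showed that $g$ then lies in a weighted class
which is also quasianalytic. We give short proofs of the two theorems that make
up this result. The first follows from a first-order recursion, and the second
from Taylor's formula and a crude inequality for polynomials. The regularity
assumptions on the defining sequence turn out to be unnecessary.
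\end{abstract}

\section{Introduction}

This note is about the equation $g(x^k)=f(x)$, in which $k\geq2$ is an integer,
$f$ is a known function from a Carleman class, and $g$ is smooth. Such equations
appear, together with blow-ups, when quasianalytic equations are solved by
resolution of singularities \cite{BBB}. Buhovsky, Kiro and Sodin \cite{BKS}
found explicit bounds on the derivatives of $g$, and proved that these bounds
force quasianalyticity. Our aim is a simpler proof of these two statements
(Theorems~\ref{thm:1} and~\ref{thm:2} below).

All intervals have positive length, $\|\cdot\|_J$ is the supremum norm on $J$,
and a function is \emph{flat} at a point if it vanishes there together with all
its derivatives.

\begin{definition}
For a sequence $M=(M_n)_{n\geq0}$ of positive numbers and an interval $I$, a
function $f\in C^\infty(I)$ belongs to the \emph{Carleman class} $C^M(I)$ if to
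each compact $K\subset I$ correspond $A,B>0$ with
$\|f^{(n)}\|_K\leq AB^nM_n$ for all $n\geq0$. A class of smooth functions is
\emph{quasianalytic} if its only member that is flat at some point is the zero
function.
\end{definition}

Beyond calculus, we use only the Denjoy--Carleman theorem
\cite[Theorem 1.3.8]{Hormander}: for any positive sequence $M$ and any interval
$I$, quasianalyticity of $C^M(I)$ is equivalent to
\begin{equation}\label{eq:dc}
\sum_{n\geq0}\frac{M^C_n}{M^C_{n+1}}=\infty .
\end{equation}
Here $M^C$ denotes the largest log-convex minorant of $M$. If $M$ has no
positive log-convex minorant, \eqref{eq:dc} is considered to hold.

For regular $M$, Nowak \cite{Nowak} and Belotto da Silva, Biborski and Bierstone
\cite{BBB} placed $g$ in a larger Carleman class, which need not be
quasianalytic. In \cite{BKS} the sequence $M$ is kept, and the bounds are
allowed to deteriorate at the origin. As explained there, similar results first
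came out of Kiro's work \cite{Kiro}, and an early version of \cite{BKS} used
Bang's method. The final version reduces quasianalyticity to the
Denjoy--Carleman theorem. To do so, it estimates all the intermediate
derivatives of $g$, in three different ranges; expands the derivatives of
$g(x^k)$ by the chain rule and bounds the coefficients by induction; sums the
expansion, with a separate logarithmic case; and replaces $M$ by a more regular
sequence.

\medskip
We keep this reduction, including the idea of passing to a primitive of
$g(x^k)$, but need none of these four steps. The point is to substitute $x^k$
into Taylor's formula for $g$ \emph{before} differentiating. Then only
polynomials are ever differentiated, and one inequality handles all of them.
The resulting estimate involves just $g$ and $g^{(n)}$, so no relation between
different terms of $M$ is required.

The ingredients have precedents. Taylor expansion at the point $1$, and
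differentiation of a Taylor kernel after a change of variable, occur in
\cite[Lemmas 3.2 and 3.1]{BKS}, respectively. Controlling a Taylor polynomial by
the function and the remainder is the classical route to Gorny's inequalities
\cite{Gorny}. Our proof of Theorem~\ref{thm:1} is a weighted variant of the
induction in \cite[Lemma 3.1]{BBB}: thanks to the weight, each step divides by
the variable only once, and no derivatives are lost. For related weighted
inequalities on the half-line, see Kilgore \cite{Kilgore}.

\section{Results}

\begin{definition}[\cite{BKS}]
For $a\geq0$, a function $g\in C^\infty(I)$ belongs to $C^M_a(I)$ if to each
compact $K\subset I$ correspond $A,B>0$ with
\[
|x|^{an}\,|g^{(n)}(x)|\leq AB^nM_n,\qquad x\in K\setminus\{0\},\quad n\geq0 .
\]
\end{definition}

We write $I^k=\{y^k:y\in I\}$. As in \cite{BKS}, the substitution is considered
on an interval that contains the origin, possibly as an endpoint.

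\begin{theorem}\label{thm:1}
Let $M$ be any positive sequence, $k\geq2$ an integer, and $I\ni0$ an interval.
If $g\in C^\infty(I^k)$ and the function $f(y)=g(y^k)$ lies in $C^M(I)$, then
$g\in C^M_{1-1/k}(I^k)$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $M$ be any positive sequence, $I$ any interval, and $0\leq a<1$. Then
\eqref{eq:dc} is necessary and sufficient for the quasianalyticity of
$C^M_a(I)$.
\end{theorem}

These are Theorems 1 and 2 of \cite{BKS}, except that the second is proved there
under the extra assumption that $M$ is log-convex or that $M_n/n!$ is
non-decreasing. The restriction $a<1$ cannot be dropped, because of the function
$e^{-1/x}$ \cite[Example 1]{BKS}. Functions of several variables are treated in
the last section.

\section{Theorem \ref{thm:1}}

Every compact subset of $I^k$ is contained in $J^k$ for some compact interval
$J$ with $0\in J\subset I$. Hence it suffices to prove the following lemma. (The
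corresponding estimate in \cite{BKS} has $2^n$ in place of $(e/2)^n$.)

\begin{lemma}\label{lem:down}
Let $J\ni0$ be a compact interval, $g\in C^\infty(J^k)$, and $f(y)=g(y^k)$. Then
\[
|x|^{(1-1/k)n}\,|g^{(n)}(x)|\leq (e/2)^n\,\|f^{(n)}\|_J,
\qquad x\in J^k,\quad n\geq0 .
\]
\end{lemma}

\begin{proof}
Assume $n\geq1$, and put $u_j(y)=y^{(k-1)j}g^{(j)}(y^k)$. Thus $u_0=f$, and we
have to bound $\|u_n\|_J$. By the product rule,
$ku_{j+1}=u_j'-(k-1)j\,u_j/y$. Since $u_j(0)=0$ for $j\geq1$, this can be
written as
\[
k\,u_{j+1}(y)=u_j'(y)-(k-1)j\int_0^1u_j'(ty)\,dt,\qquad j\geq0 .
\]
For $j<n$, differentiate $n-j-1$ times. The integrand acquires the factor
$t^{n-j-1}$, whose integral is $1/(n-j)$, so
\[
\|u_{j+1}^{(n-j-1)}\|_J\leq\frac{c_j}{n-j}\,\|u_j^{(n-j)}\|_J,
\qquad c_j=\frac{n+(k-2)j}{k}.
\]
The arithmetic mean of $c_0,\dots,c_{n-1}$ is at most $n/2$, so their product is
at most $(n/2)^n$. Combining the $n$ inequalities, we get
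\[
\|u_n\|_J\leq\frac{(n/2)^n}{n!}\,\|f^{(n)}\|_J\leq(e/2)^n\,\|f^{(n)}\|_J .
\qedhere
\]
\end{proof}

\section{Theorem \ref{thm:2}}

In this section $\|\cdot\|=\|\cdot\|_{[0,1]}$. We start with a standard, crude
form of Markov's inequality.

\begin{lemma}\label{lem:poly}
If $N\geq1$ and $p$ is a polynomial of degree at most $N$, then
\[
\|p^{(m)}\|_{[0,r]}\leq(4e)^N\,m!\,r^{-m}\,\|p\|_{[0,r]},
\qquad r>0,\quad m\geq0 .
\]
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Use Lagrange interpolation at the nodes $j/N$,
$0\leq j\leq N$. On $[0,1]$, the $m$-th derivative of $\prod_{i\neq j}(y-i/N)$
is bounded by $m!\binom Nm\leq m!\,2^N$. Hence
\[
\|p^{(m)}\|\leq m!\,2^N\|p\|\sum_{j=0}^N\frac{N^N}{j!\,(N-j)!}
=m!\,\frac{(4N)^N}{N!}\,\|p\|\leq(4e)^N\,m!\,\|p\| . \qedhere
\]
\end{proof}

The next lemma is a converse to Lemma~\ref{lem:down}, with the loss of one
derivative.

\begin{lemma}\label{lem:up}
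Let $k\geq2$ and $n\geq1$ be integers, $g\in C^\infty[0,1]$, and $f(y)=g(y^k)$.
If $|g^{(n)}(x)|\leq S\,x^{-(1-1/k)n}$ for $0<x\leq1$, then
\[
\|f^{(n-1)}\|\leq C^n\bigl(S+n!\,\|g\|\bigr),
\]
where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
Put $L=(4e)^k$. Taylor's formula for $g$ at the point $1$, evaluated at $y^k$,
reads $f=Q+R$, where $Q$ is a polynomial of degree at most $kn$ and
\[
R(y)=\frac1{(n-1)!}\int_1^{y^k}p_t(y)\,g^{(n)}(t)\,dt,
\qquad p_t(y)=(y^k-t)^{n-1}.
\]
Let $0\leq m\leq n-1$. The derivatives of $p_t$ of order less than $n-1$ vanish
when $t=y^k$, so $R$ can be differentiated $m$ times under the integral sign
with no boundary terms. In the range of integration, $y$ lies in $[0,t^{1/k}]$,
and $|p_t|\leq t^{n-1}$ on this interval. Lemma~\ref{lem:poly} with $N=kn$ and
$r=t^{1/k}$ therefore gives $|p_t^{(m)}(y)|\leq L^n\,m!\,t^{n-1-m/k}$, whence
\begin{equation}\label{eq:R}
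\|R^{(m)}\|\leq\frac{m!}{(n-1)!}\,L^nS\int_0^1t^{(n-m)/k-1}\,dt
\leq\frac{m!}{(n-1)!}\,kL^nS .
\end{equation}
Now apply Lemma~\ref{lem:poly} to $Q=f-R$ on $[0,1]$, and use \eqref{eq:R} with
$m=n-1$ and $m=0$:
\[
\|f^{(n-1)}\|\leq\|R^{(n-1)}\|+L^n(n-1)!\,\bigl(\|g\|+\|R\|\bigr)
\leq 2kL^{2n}S+L^n(n-1)!\,\|g\| .
\]
Thus $C=2kL^2$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Since $|x|^a$ is bounded on compact sets, $C^M(I)\subset C^M_a(I)$. So
\eqref{eq:dc} is necessary, by the Denjoy--Carleman theorem.

Assume \eqref{eq:dc}, and let $g\in C^M_a(I)$. The set of points at which $g$ is
flat is closed in $I$, so it suffices to show that $g$ vanishes near each of
them. Near a point other than $0$ the function $g$ is of class $C^M$, and the
Denjoy--Carleman theorem applies. It remains to consider $g$ flat at $0$. We
treat each side of the origin separately, and after replacing $g(x)$ with
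$g(cx)$, $c\in I\setminus\{0\}$, we may assume that $I=[0,1]$.

Choose an integer $k\geq2$ with $1-1/k\geq a$, and put
$h(y)=\int_0^yg(s^k)\,ds$. This function is flat at $0$. By Lemma~\ref{lem:up}
with $S=AB^nM_n$, there are $A_1,B_1>0$ such that
\[
\|h^{(n)}\|\leq A_1B_1^n\max\{M_n,\,n!\},\qquad n\geq1 .
\]
If $M_n\geq n!$ for all but finitely many $n$, then $h\in C^M[0,1]$, and
$h\equiv0$ by the Denjoy--Carleman theorem. Otherwise, for infinitely many $n$,
Taylor's formula at $0$ gives
\[
|h(y)|\leq\|h^{(n)}\|\,y^n/n!\leq A_1(B_1y)^n,
\]
so $h(y)=0$ for $y<1/B_1$. In both cases $g(y^k)=h'(y)$ vanishes for small $y$.
\end{proof}

\section{The multivariate case}

The extension to several variables goes as in \cite[\S5]{BKS}: one works with
one coordinate at a time, or restricts to lines. For
$\Omega\subset\mathbb R^d$ and $a\in[0,1)^d$, let $C^M_a(\Omega)$ consist of the
smooth functions $g$ which, on each compact subset of $\Omega$ and for some
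$A,B>0$, satisfy
\[
|\partial^\alpha g(x)|\prod_{i=1}^d|x_i|^{a_i\alpha_i}
\leq AB^{|\alpha|}M_{|\alpha|},\qquad\alpha\in\mathbb Z_+^d .
\]
For $a=0$ we write $C^M(\Omega)$. The sequence $M$ is still an arbitrary
positive one.

\begin{theorem}
Let $\sigma(y)=(y_1^{k_1},\dots,y_d^{k_d})$, where the $k_i$ are positive
integers. If $g\in C^\infty([0,1]^d)$ and $g\circ\sigma\in C^M([0,1]^d)$, then
$g\in C^M_a([0,1]^d)$ with $a_i=1-1/k_i$.
\end{theorem}

\begin{proof}
Fix $\alpha$, and for $0\leq\ell\leq d$ put
\[
w_\ell(y)=\prod_{i\leq\ell}y_i^{(k_i-1)\alpha_i}\cdot
\partial_{\ell+1}^{\alpha_{\ell+1}}\cdots\partial_d^{\alpha_d}
\bigl[(\partial_1^{\alpha_1}\cdots\partial_\ell^{\alpha_\ell}g)\circ\sigma\bigr](y).
\]
Lemma~\ref{lem:down} in the $\ell$-th variable gives
$\sup|w_\ell|\leq(e/2)^{\alpha_\ell}\sup|w_{\ell-1}|$ (if $k_\ell=1$, then
$w_\ell=w_{\ell-1}$). Hence
$\sup|w_d|\leq(e/2)^{|\alpha|}\sup|\partial^\alpha(g\circ\sigma)|$, which is the
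required bound.
\end{proof}

\begin{theorem}
Assume \eqref{eq:dc}. Let $\Omega$ be star-shaped with respect to a point $p$,
and let the points with $x_1\cdots x_d\neq0$ be dense in $\Omega$. If
$a\in[0,1)^d$ and $g\in C^M_a(\Omega)$ is flat at $p$, then $g\equiv0$. In
particular, $C^M_a([0,1]^d)$ is quasianalytic.
\end{theorem}

\begin{proof}
Take $x\in\Omega$ with $x_1\cdots x_d\neq0$, and put $\gamma(t)=p+t(x-p)$. The
coordinates of $\gamma$ are non-zero affine functions, so near any
$t_0\in[0,1]$ we have $|\gamma_i(t)|\geq c|t-t_0|$ for all $i$, with some $c>0$.
Hence, near $t_0$, the function $g\circ\gamma$ is a translate of a function of
class $C^M_b$, where $b=\max_ia_i$. By Theorem~\ref{thm:2}, the set of points at
which $g\circ\gamma$ is flat is open in $[0,1]$. It is also closed and contains
$0$. Thus $g(x)=0$, and $g\equiv0$ by density.
\end{proof}

\end{document}
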